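\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact sampling of Brownian first passage times in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hopping algorithm is constructed whose output has exactly the joint distribution of the first passage time and the point of absorption of a Brownian particle. It applies in any dimension, to any bounded measurable force (conservative or not), to any H\"older continuous and uniformly elliptic diffusion tensor, and to curved, possibly moving, boundaries of class $C^2$. It has no discretization bias, no absorbing shell and no statistical weights. The mean number of force evaluations per sample is proved to grow at most linearly with the mean first passage time (MFPT). The construction rests on an expansion of the first passage density in which every term is explicit and nonnegative.
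\end{abstract}

\maketitle

Many questions about a diffusing particle reduce to asking when and where it first meets a boundary \cite{redner}. The answer is rarely available in closed form, and it is hard to simulate faithfully, since a path known at finitely many instants may have touched the boundary between any two of them.

Adib \cite{adib} showed that a suitably tuned lattice walk gives the exact MFPT at any lattice spacing, provided that the potential is linear and the space is one dimensional. Otherwise such walks \cite{adib,bourabee} are in general biased, as are Langevin schemes with boundary corrections \cite{gobet,gobet-menozzi}. Walks on spheres \cite{muller,deaconu,sawhney} have to be stopped in a thin shell around the boundary. The rejection method of Beskos and Roberts \cite{beskos} has led to exact first passage samplers in one dimension \cite{herrmann,khurana}, and to hitting times of irregular barriers within a prescribed tolerance \cite{pollock}. In several dimensions, however, it needs a gradient drift and a diffusion tensor reducible to a constant. Blanchet, Jin and Liu \cite{bjl}, improving on Ref.~\cite{blanchet-zhang}, recently removed these two restrictions at finite mean cost. They sample positions at prescribed times in the whole space, for coefficients with bounded continuous first derivatives. Here I give an exact sampler of finite mean cost for the first passage problem itself, under weaker assumptions on the coefficients. I know of no earlier such sampler for general curved boundaries in two or more dimensions.

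Consider a particle in $\mathbb{R}^d$ that obeys the It\^o equation
\begin{equation} \label{sde}
 d\vX_t=\vb(t,\vX_t)\,dt+\sqrt{2D(t,\vX_t)}\,d\mathbf{W}_t ,
\end{equation}
and write $Z_t=(t,\vX_t)$. The setting of Ref.~\cite{adib} is a constant scalar $D$ with $\vb=-D\nabla U$. The particle starts at $t=0$ in the \emph{bulk} $\{\rho(t,\vx)>0\}$, and $\tau$ is the first time it reaches the \emph{wall} $\{\rho=0\}$. We assume that numbers $\Lambda\ge1$ and $0<\alpha\le1$ are known such that the following hold.

(i) The drift $\vb$ is Borel measurable and $|\vb|\le\Lambda$.

(ii) The matrix $D$ is symmetric, its eigenvalues lie in $[1/\Lambda,\Lambda]$, and
\[
 \|D(t,\vx)-D(t',\vy)\|\le\Lambda\big(|\vx-\vy|+|t-t'|^{1/2}\big)^\alpha .
\]

(iii) The function $\rho$ is $C^2$ in $(t,\vx)$, its first and second partial derivatives are bounded by $\Lambda$, and its spatial gradient obeys $|\nabla\rho|\ge1/\Lambda$ wherever $|\rho|\le1/\Lambda$.

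Under (i) and (ii), Eq.~(\ref{sde}) has a weak solution that is unique in law and strongly Markovian \cite{stroock}. Condition (iii) admits half spaces, slabs, and the inside or outside of any bounded $C^2$ domain. As usual in exact simulation, arithmetic, elementary functions, and uniform and Gaussian variates are taken to be exact. The coefficients $\vb$ and $D$ enter only through their values at points. For the geometry, we suppose that one can evaluate $\rho$ and its first two derivatives, and solve $\rho=m$ on a line segment along which $\rho$ is strictly monotonic. Each of these counts as one operation.

The result to be proved is this. \emph{There are constants $h,\varepsilon>0$, depending only on $d$, $\alpha$ and $\Lambda$, with the following property. If $\tau$ is almost surely finite, the algorithm below terminates almost surely and returns an exact sample of $(\tau,\vX_\tau)$. It attempts $\cN$ hops, each costing at most one evaluation of $\vb$ and a bounded number of other operations, where}
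\begin{equation} \label{cost}
 \langle\cN\rangle\le\frac{2}{\varepsilon}\left(1+\frac{\langle\tau\rangle}{h}\right).
\end{equation}
\emph{If $\tau$ has a finite exponential moment, so does $\cN$. All of this remains true with $\tau$ replaced by $\min(\tau,t_{\max})$ for any fixed $t_{\max}$.}

The argument has three steps. We first write the first passage density as a sum over sequences of hops (Eq.~(\ref{series})), starting from any kernel that has three stated properties. We then exhibit such a kernel (Eq.~(\ref{kernel})). The essential point is that the error it commits in the backward equation has a definite sign, all the way up to the wall (Eq.~(\ref{positive})), so that no term of the sum is negative. Last, we rescale the hops until each can be realized by one proposal and one acceptance test (Eqs.~(\ref{hops}) and (\ref{dominate})).

By the Markov property it is enough to simulate one \emph{stage}, which starts at a bulk point $z_0=(t_0,\vx_0)$ and ends at time $\min(\tau,T)$, where $T=t_0+h$. Let $Q$ be the part of the bulk with $t_0<t<T$. The stage ends on the \emph{exit set} $E$, which consists of the wall at times $t_0<t<T$ and the \emph{lid} $\{t=T,\ \rho>0\}$. For a hop from $z=(t,\vx)$ to $\zeta=(t+s,\vy)$ we always write
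\[
 n=\rho(z),\qquad m=\rho(\zeta).
\]
The symbol $d\zeta$ means $ds\,d\vy$ in the bulk, $d\vy$ on the lid, and $ds$ times the instantaneous surface element on the wall (counting measure if $d=1$). The letter $C$ and the notation $O(\cdot)$ involve constants that depend only on $d$, $\alpha$ and $\Lambda$. All durations $s$ are at most a small constant $h_0<1$ of the same kind, which will be decreased finitely many times, and $h<h_0$.

Let $\Gamma(z,\zeta)$ be a Borel kernel, defined for $n,m\ge0$, and put
\begin{equation} \label{defect}
 k(z,\zeta)=\cL\Gamma(z,\zeta),\qquad
 \cL=\partial_t+D:\nabla\nabla+\vb\cdot\nabla ,
\end{equation}
where $\cL$ acts on the bulk point $z$. Both kernels are set to zero for $s\le0$. We ask for three properties.

(P1) For fixed $\zeta$ and $s>0$, $\Gamma$ is $C^2$ in $z$. It vanishes if $z$ is on the wall, and also if $|\vx-\vy|>Cs^{1/4}$.

(P2) $\Gamma\ge0$, $k\ge0$, and $\int_{\rm bulk}k(z,\zeta)\,d\zeta\le1/2$.

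(P3) If $\varphi$ is continuous with compact support in $\{\rho(t',\cdot)>0\}$, then
\[
 \int\Gamma\big((t'-s,\vx),(t',\vy)\big)\varphi(\vy)\,d\vy-\varphi(\vx)\to0
\]
as $s\to0$, uniformly over bulk points $(t'-s,\vx)$. If $\varphi$ is bounded and continuous on the wall, then $\int_{\rm wall}\Gamma(z,\zeta)\varphi(\zeta)\,d\zeta$ is bounded in $z$, and tends to $\varphi(z_*)$ when $z$ approaches a wall point $z_*$ from the bulk.

Given such a kernel, define
\begin{equation} \label{G}
 G(\zeta)=\Gamma(z_0,\zeta)+\Big\langle\int_{t_0}^{\tau}k(Z_t,\zeta)\,dt\Big\rangle .
\end{equation}
We claim that $G$ is the density of the surviving particles in the bulk, and the density of $Z_\tau$ on the wall. Both statements come from It\^o's formula in the form
\begin{equation} \label{ito}
 \big\langle\Gamma(Z_\sigma,\zeta)\big\rangle=\Gamma(z_0,\zeta)+\Big\langle\int_{t_0}^{\sigma}k(Z_t,\zeta)\,dt\Big\rangle ,
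\end{equation}
with suitable stopping times $\sigma$.

For $\zeta=(t',\vy)$ in the bulk take $\sigma=\min(\tau,t'-\kappa)$ with small $\kappa>0$. By (P1), the derivatives of $\Gamma$ are bounded up to time $\sigma$, so Eq.~(\ref{ito}) holds, and absorbed paths contribute nothing to its left side. Integrate against a function $\varphi(\vy)\ge0$ as in (P3), and let $\kappa\to0$. The left side tends to $\langle\varphi(\vX_{t'})1_{\tau>t'}\rangle$ by (P3) and bounded convergence. The right side tends to $\int G\varphi\,d\vy$ by monotone convergence. This proves the first statement.

For $\zeta$ on the wall let $\sigma$ be the first time that $\rho(Z_t)\le\kappa$, or $t_0+h_0$ if that comes sooner. On $\{\rho\ge\kappa/2\}$ the function $\Gamma(\cdot,\zeta)$ vanishes for all small $s$, by (P1). It is therefore $C^2$ across $s=0$, and Eq.~(\ref{ito}) holds again. Integrate against a continuous $\varphi(\zeta)\ge0$ with compact support at times in $(t_0,t_0+h_0)$, and let $\kappa\to0$. If $\tau<t_0+h_0$, then $Z_\sigma$ tends to $Z_\tau$ from the bulk. Otherwise $\sigma$ is eventually later than the support of $\varphi$, and the path contributes zero to the left side. By (P3) that side tends to $\langle\varphi(Z_\tau)\rangle$, while the right side tends to $\int G\varphi\,d\zeta$. This proves the second statement. In particular the event $\tau=T$ has probability zero. The end point of the stage thus has density $G$ on $E$, and $\int_EG\,d\zeta=1$.

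By the first statement, Eq.~(\ref{G}) reads
\begin{equation} \label{volterra}
 G(\zeta)=\Gamma(z_0,\zeta)+\int_QG(z)\,k(z,\zeta)\,dz
\end{equation}
on $Q\cup E$. Iterate this $j$ times on $Q$. Since $\int_QG\le h$, (P2) bounds the integral of the remainder by $2^{-j}h$. Inserting the resulting series into Eq.~(\ref{volterra}) gives, for $\zeta\in E$,
\begin{equation} \label{series}
 G(\zeta)=\sum_{N\ge1}\int_{Q^{N-1}}\Gamma(z_0,z_1)\prod_{j=1}^{N-1}k(z_j,z_{j+1})\,dz_j ,
\end{equation}
with $z_N=\zeta$. This is a parametrix expansion. With the customary Gaussian choice of $\Gamma$, the function $k$ changes sign. One then obtains signed estimators \cite{bally,andersson}, which have been applied to one dimensional hitting times \cite{frikha}, and which Ref.~\cite{bjl} converts into acceptance tests by a recursive subdivision. Under (P2), by contrast, the integrand of Eq.~(\ref{series}) is itself a probability density on sequences of hops.

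We now construct the kernel. Freeze the diffusion tensor at the arrival point, $A=D(\zeta)$, and set
\begin{equation}
 \vxi=\frac{A^{-1/2}(\vx-\vy)}{\sqrt s},\qquad
 p=\frac{\exp(-|\vxi|^2/4)}{(4\pi s)^{d/2}\sqrt{\det A}} .
\end{equation}
If $m\le1/\Lambda$, let $\gamma=\nabla\rho(\zeta)\cdot A\nabla\rho(\zeta)$ and define the unit vector $\ve=A^{1/2}\nabla\rho(\zeta)/\sqrt\gamma$. If $m>1/\Lambda$, let $\ve=0$. The wall is accounted for by the factor
\begin{equation}
 f=\begin{cases}
 1, & m>1/\Lambda,\\
 1-\exp[-nm/(\gamma s)], & 0<m\le1/\Lambda,\\
 n/(s|\nabla\rho(\zeta)|), & m=0.
 \end{cases}
\end{equation}
In the last two cases $pf$ is the method of images solution for a flat wall, namely the surviving density and the absorbed flux \cite{redner,gobet}. The kernel is
\begin{equation} \label{kernel}
 \Gamma=p\,f\,w_+^3,\qquad w=1-s^\beta\big(M+|\vxi-\ve|^2\big),
\end{equation}
where $w_+=\max(w,0)$, $\beta=\alpha/7$ and $M=(2d+6)/\beta$. The factor $w_+^3$ removes probability faster than the neglected force, curvature and variation of $D$ can misplace it. The shift $\ve$ keeps this true next to the wall. Note that $k$ is an explicit expression in $\vb(z)$, $D(z)$, $D(\zeta)$ and the values and derivatives of $\rho$ at $z$ and $\zeta$. It contains no derivative of $\vb$ or $D$.

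Deforming a model solution into a subsolution is a classical device in the theory of Harnack inequalities \cite{serrin,krylov}. Levi functions with a nonnegative defect have also been used by Ermakov, Nekrutkin and Sipin to build walks that converge to the boundary \cite{ermakov}. What is needed here in addition is a kernel that also places mass on the wall, so that the walk can end there after finitely many hops.

To verify that $k\ge0$, fix $\zeta$ and a bulk point $z$ with $w>0$. (Where $w\le0$, both $\Gamma$ and $k$ vanish.) Put $u=1+|\vxi|$. From $w>0$ we get $u\le3s^{-\beta/2}$, and hence
\begin{equation} \label{small}
 |\vx-\vy|\le Cs^{1/4},\qquad \delta\equiv s^{\alpha/2}u^3\le27s^{2\beta}.
\end{equation}
In the variables $(s,\vxi)$,
\begin{equation}
 s\cL=-s\partial_s+\tfrac12\vxi\cdot\nabla_\xi+\tilde D:\nabla_\xi\nabla_\xi+\tilde\vb\cdot\nabla_\xi ,
\end{equation}
where, by (i) and (ii),
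\begin{align*}
 \tilde D&=A^{-1/2}D(z)A^{-1/2}=I+O(s^{\alpha/2}u),\\
 \tilde\vb&=\sqrt s\,A^{-1/2}\vb(z)=O(\sqrt s).
\end{align*}
The Gaussian factor has $\nabla_\xi\ln p=-\vxi/2$ and
\begin{equation} \label{Lp}
 \frac{s\cL p}{p}=(\tilde D-I):\Big(\frac{\vxi\vxi}{4}-\frac I2\Big)-\frac{\tilde\vb\cdot\vxi}{2}=O(\delta).
\end{equation}

For $m\le1/\Lambda$ introduce the scaled distances $\nu=n/\sqrt{\gamma s}$ and $\nu'=m/\sqrt{\gamma s}$. Since $\gamma$ is bounded above and below, Taylor's theorem and (iii) give
\begin{gather}
 |\nu-\nu'|\le Cu,\qquad \nu-\nu'=\ve\cdot\vxi+O(\sqrt s\,u^2), \label{taylor}\\
 \tilde\ve\equiv\nabla_\xi\nu=\ve+O(\sqrt s\,u). \notag
\end{gather}
Let $\mu=\nu'/[\exp(\nu\nu')-1]$ for $m>0$, and $\mu=1/\nu$ for $m=0$. In both cases $0\le\mu\nu\le1$, $\nabla_\xi\ln f=\mu\tilde\ve$, and
\begin{equation} \label{Lf}
 \frac{s\cL f}{f}=\mu\Big[\nu-\nu'\,\tilde\ve\cdot\tilde D\tilde\ve+\sqrt{s/\gamma}\;\cL\rho\Big].
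\end{equation}
For $m>1/\Lambda$ we put $\mu=0$, and all terms multiplied by $\mu$ are absent. Adding Eqs.~(\ref{Lp}) and (\ref{Lf}) and the cross term $-\mu\,\vxi\cdot\tilde D\tilde\ve$, we find for $F=pf$
\begin{align}
 \frac{s\cL F}{F}&=O(\delta)+\mu\big[\nu-\nu'-\ve\cdot\vxi+O\big(s^{\alpha/2}u(\nu'+u)\big)\big] \notag\\
 &=O(\delta)(1+\mu). \label{LF}
\end{align}
The last step holds because the square bracket is $O(\delta)(1+\nu)$ by Eq.~(\ref{taylor}), and $\mu\nu\le1$.

The error in Eq.~(\ref{LF}) is unbounded, since $\mu$ diverges at the wall. It has to be outweighed by
\[
 H\equiv s\cL w+2\nabla_\xi\ln F\cdot\tilde D\nabla_\xi w .
\]
Using $\nabla_\xi w=-2s^\beta(\vxi-\ve)$ and $\nabla_\xi\ln F=-\vxi/2+\mu\tilde\ve$, we obtain
\begin{multline} \label{H}
 s^{-\beta}H=\beta\big(M+|\vxi-\ve|^2\big)-2d+\vxi\cdot(\vxi-\ve)\\
 +4\mu(1-\ve\cdot\vxi)+O(\delta)(1+\mu).
\end{multline}
Here $\beta M-2d=6$ and $\vxi\cdot(\vxi-\ve)\ge-1/4$. Moreover, Eq.~(\ref{taylor}) and $\nu'\ge0$ give $\mu\,\ve\cdot\vxi\le\mu\nu+C\delta\mu\le1+C\delta\mu$. The right side of Eq.~(\ref{H}) is therefore at least $7/4+4\mu-C\delta(1+\mu)$. For small $h_0$ it follows that
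\begin{equation} \label{Hbound}
 s^\beta(1+\mu)\le H\le Cs^\beta u^2(1+\mu).
\end{equation}
The product rule, together with $0<w\le1$ and Eqs.~(\ref{small}), (\ref{LF}) and (\ref{Hbound}), now yields
\begin{align}
 \frac{sk}{F}&=w^3\,\frac{s\cL F}{F}+3w^2H+6w\,\nabla_\xi w\cdot\tilde D\nabla_\xi w \notag\\
 &\ge w^2(1+\mu)\big(3s^\beta-Cs^{2\beta}\big)\ge0 , \label{positive}
\end{align}
again for small $h_0$. This is the required sign.

The first line of Eq.~(\ref{positive}) also shows that $k\le Cs^{\beta-1}u^2(1+\mu)fp$. Define $\chi=\min(1,m/\sqrt s)$ for $m>0$, and $\chi=1/\sqrt s$ for $m=0$. Then $(1+\mu)f\le Cu\chi$ in every case, as we check in turn. If $m>1/\Lambda$, then $f=\chi=1$. If $m=0$, then $(1+\mu)f\le C(\nu+1)/\sqrt s$ and $\nu\le Cu$. Otherwise $f\le\min(1,\nu\nu')$ and $\mu f=\nu'\exp(-\nu\nu')$. Their sum is at most $(\nu+1)\nu'\le Cu\nu'$ when $\nu'\le1$, and at most $1+(\nu+Cu)\exp(-\nu)\le Cu$ when $\nu'>1$. Thus
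\begin{equation} \label{upper}
 \Gamma\le Cu\chi p,\qquad k\le Cs^{\beta-1}u^3\chi p .
\end{equation}
Let $g$ be the Gaussian density in $\vy$ with mean $\vx$ and covariance $4\Lambda sI$. Since $|\vx-\vy|^2\le\Lambda s|\vxi|^2$ and $|n-m|\le C\sqrt s\,u$,
\begin{equation} \label{gauss}
 u^7p\le Cg,\qquad n^2+s\le Cu^2\max(m^2,s).
\end{equation}
Hence $\int_{\rm bulk}k\,d\zeta\le Ch_0^\beta$, which completes (P2). Property (P1) follows from Eq.~(\ref{small}). Indeed, for $m\le1/\Lambda$ the factor $f$ vanishes at $n=0$, and for $m>1/\Lambda$ the support of $\Gamma(\cdot,\zeta)$ does not reach the wall.

For (P3), and later for the simulation, we need coordinates near the wall. If $n\le1/\Lambda$, let $i$ be the first index that maximizes $|\partial_i\rho(z)|$. By (iii) there is a constant $r>0$ such that $|\partial_i\rho|\ge1/(2\Lambda\sqrt d)$ throughout the space-time cube of half side $r$ centered at $z$. A point $\zeta$ of this cube is then determined by $s$, $m$ and the coordinates $\vy'$ other than $y_i$. The volume element is $d\vy'dm/|\partial_i\rho|$, and the surface element of the wall is $d\vy'|\nabla\rho|/|\partial_i\rho|$. By Eq.~(\ref{small}), for small $h_0$, the conditions $w>0$ and $m<\sqrt s$ imply that $n\le1/\Lambda$ and that $\zeta$ lies in the cube. Let $g'$ be the marginal of $g$ in $\vy'$ (with $g'=1$ if $d=1$), so that $\sqrt s\,g\le Cg'$. For $\zeta$ on the wall and $w>0$, Eq.~(\ref{gauss}) gives
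\begin{equation} \label{wall}
 \Gamma\le C\,\frac ns\,u^4p\le\frac{C\,n\,g'}{(n^2+s)^{3/2}} .
\end{equation}
The integral of the right side over $s$ and $\vy'$ is a constant, which is the boundedness asked for in (P3).

To find the limit as $z\to z_*$, pass to a subsequence on which $i$ is fixed, and substitute $s=n^2\bar s$ and $\vy=\vx+n\bar\vy$. The bound (\ref{wall}) becomes an integrable function of $(\bar s,\bar\vy')$ that does not depend on $n$, so dominated convergence applies. At fixed $(\bar s,\bar\vy')$ we have $w\to1$ and $A\to D(z_*)$, and $\bar\vy$ tends to the corresponding point of the plane $\nabla\rho(z_*)\cdot\bar\vy=-1$. The integral of the limiting Gaussian over this plane, divided by $|\nabla\rho(z_*)|$, is the density at $-1$ of a centered normal variable of variance $2\gamma\bar s$. The limit is therefore
\[
 \varphi(z_*)\int_0^\infty\frac{\exp[-1/(4\gamma\bar s)]}{\sqrt{4\pi\gamma}\;\bar s^{3/2}}\,d\bar s=\varphi(z_*).
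\]
For the bulk part of (P3), substitute $\vy=\vx+\sqrt s\,\vv$. On the support of $\varphi$ the value $m$ is bounded away from zero. At fixed $\vv$ we thus have $f\to1$ there, while $w\to1$, $A-D(t',\vx)\to0$ and $\varphi(\vy)-\varphi(\vx)\to0$, all uniformly in $\vx$. The bound $\Gamma\le Cg$ dominates the integrand. Properties (P1)--(P3), and with them Eq.~(\ref{series}), are now established.

It remains to simulate Eq.~(\ref{series}). We cannot use $k$ as a hopping density as it stands, because its integral over $E$ can be arbitrarily large when $z$ is close to $E$. Let $\ell=T-t$ be the time remaining at $z$, and define
\begin{equation}
 V(z)=\ell^{\beta-1}+n^{2\beta-2}\ \text{ on }Q,\qquad V=\varepsilon\ \text{ on }E .
\end{equation}
The hopping densities will be
\begin{equation} \label{hops}
 K(z,\zeta)=\begin{cases}
 \Gamma(z_0,\zeta)\,V(\zeta), & z=z_0,\\
 k(z,\zeta)\,V(\zeta)/V(z), & z\in Q .
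 \end{cases}
\end{equation}
Along any sequence of hops from $z_0$ to $E$, the factors $V$ cancel except for the final $\varepsilon$.

A hop from $z$ is proposed by one of four moves, each chosen with probability $1/4$. Below, $R$ is a fresh uniform variate on $(0,1)$ at each occurrence, and
\[
 \psi(s)=\frac{\beta}{2\ell}\Big[(s/\ell)^{\beta-1}+(1-s/\ell)^{\beta-1}\Big],\qquad 0<s<\ell .
\]
This density is sampled by setting $s/\ell$ equal to $R^{1/\beta}$ or $1-R^{1/\beta}$ with equal probabilities. (Singular time densities serve a similar purpose in Refs.~\cite{andersson,bjl}.)

\emph{Bulk move.} Draw $s$ from $\psi$ and $\vy$ from $g$.

\emph{Layer move.} Draw $s$ from $\psi$ and $\vy'$ from $g'$, and solve $\rho(\zeta)=\sqrt s\,R^{1/(2\beta)}$ for $y_i$.

\emph{Lid move.} Set $s=\ell$ and draw $\vy$ from $g$.

\emph{Wall move.} Set $s=n^2(R^{-2}-1)$, draw $\vy'$ from $g'$, and solve $\rho(\zeta)=0$ for $y_i$.

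Layer and wall moves are void if $n>1/\Lambda$, if $s\ge\ell$, or if there is no solution in the cube. Bulk and lid moves are void if $m\le0$. The proposals that are not void have density
\begin{equation} \label{pi}
 \Pi(z,\zeta)=\frac14\times\begin{cases}
 \psi(s)\,(g+q) & \text{on } Q,\\
 g & \text{on the lid},\\[2pt]
 \dfrac{n\,g'}{2(n^2+s)^{3/2}}\dfrac{|\partial_i\rho(\zeta)|}{|\nabla\rho(\zeta)|} & \text{on the wall},
 \end{cases}
\end{equation}
where $q=2\beta m^{2\beta-1}s^{-\beta}g'|\partial_i\rho(\zeta)|$ for $m<\sqrt s$, and $q=0$ otherwise. Both $q$ and the wall entry are zero if $n>1/\Lambda$ or $\zeta$ is outside the cube. As noted above, this does not happen when $w>0$ and $m<\sqrt s$.

We claim that there is a constant $C_*$, independent of $h$ and $\varepsilon$, such that
\begin{equation} \label{dominate}
 K\le C_*h^\beta\,\Pi\ \text{ on }Q,\qquad K\le C_*\varepsilon\,\Pi\ \text{ on }E .
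\end{equation}
Only points with $w>0$ matter. On the lid, Eqs.~(\ref{upper}) and (\ref{gauss}) with $V(z)\ge\ell^{\beta-1}$ show that $\Gamma$ and $k/V(z)$ are at most $Cg$. On the wall, $V(z)\ge n^{2\beta-2}$ and $n^2\le Cu^2s$ give
\[
 \frac{k}{V(z)}\le C\,\frac ns\Big(\frac{n^2}{s}\Big)^{1/2-\beta}u^3p\le C\,\frac ns\,u^4p ,
\]
so Eq.~(\ref{wall}) bounds both $\Gamma$ and $k/V(z)$ by $C\Pi$. On $Q$ we use
\begin{equation} \label{layer}
 m^{2\beta-2}\chi u^3p\le C(n^2+s)^{\beta-1}(g+q).
\end{equation}
For $m\ge\sqrt s$ this is immediate from Eq.~(\ref{gauss}). For $m<\sqrt s$ the left side equals $(m^{2\beta-1}s^{-\beta})\,s^{\beta-1}\sqrt s\,u^3p$, which Eq.~(\ref{gauss}) bounds by $C(n^2+s)^{\beta-1}q$. Consequently
\[
 V(\zeta)\chi u^3p\le C\big[(\ell-s)^{\beta-1}+(n^2+s)^{\beta-1}\big](g+q).
\]
Combining this with Eq.~(\ref{upper}), we obtain
\[
 \frac{K}{g+q}\le C\times\begin{cases}
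 (\ell-s)^{\beta-1}+s^{\beta-1}, & z=z_0,\\
 s^{\beta-1}\big[(1-s/\ell)^{\beta-1}+1\big], & z\in Q .
 \end{cases}
\]
Both expressions are at most $C\ell^\beta\psi(s)$, the second because one of $s/\ell$ and $1-s/\ell$ is at least $1/2$. Since $\ell\le h$, Eq.~(\ref{dominate}) follows. We fix any $\varepsilon\le1/C_*$ and any $h<h_0$ with $h^\beta\le1/C_*$, so that $K\le\Pi$ everywhere.

The algorithm can now be stated. A \emph{trial} begins at $z=z_0$. One proposes a point $\zeta$ and accepts it with probability $K(z,\zeta)/\Pi(z,\zeta)$. If the proposal is void or rejected, the trial fails, and a new one begins at $z_0$. If it is accepted and lies in $Q$, the trial continues from $z=\zeta$. If it is accepted and lies on the lid, the stage is over, and the next stage begins at $z_0=\zeta$. If it is accepted and lies on the wall, the algorithm stops and returns $(\tau,\vX_\tau)=\zeta$.

To see that this is exact, note that an accepted hop has density $K$. By Eqs.~(\ref{hops}) and (\ref{series}), a trial therefore ends at $\zeta\in E$ with density $\varepsilon G(\zeta)$. Each trial succeeds with probability exactly $\varepsilon$, wherever $z_0$ may be, and the first success has density $G$. This is the law of $Z_{\min(\tau,T)}$. By the Markov property, the outputs of successive stages have the joint law of $Z_{\min(\tau,jh)}$, $j=1,2,\ldots$, and the last of them has the law of $Z_\tau$. To stop at $t_{\max}$ one shortens the final stage, which preserves all the bounds.

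As for the cost, a lid or wall move ends the trial whatever its outcome. The length of a trial is thus dominated by a geometric variable of mean $2$, and by Wald's identity a stage takes at most $2/\varepsilon$ attempts on average. The number of stages is $S=\lceil\tau/h\rceil$, and whether a given stage is run is decided by the earlier ones. Summing over stages gives Eq.~(\ref{cost}). Next, a stage can take more than $4j$ attempts only if its first $j$ trials all fail or have total length above $4j$. Both events are exponentially unlikely in $j$. For small $\lambda>0$, the cost $c$ of a stage hence satisfies $\langle\exp(2\lambda c)\rangle\le\exp(C'\lambda)$ conditionally on the past, with $C'$ depending only on $\varepsilon$. The product of the factors $\exp(2\lambda c-C'\lambda)$ over the stages run so far is then a supermartingale, so $\langle\exp(2\lambda\cN-C'\lambda S)\rangle\le1$. The Cauchy--Schwarz inequality gives
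\begin{equation}
 \langle\exp(\lambda\cN)\rangle\le\langle\exp(C'\lambda S)\rangle^{1/2},
\end{equation}
which completes the proof.

Two consequences can be set beside earlier bounds. In a fixed bounded domain $\tau$ has an exponential moment, so the plain average of independent outputs is an unbiased MFPT estimate that reaches root mean square error $\theta$ at mean cost $O(\theta^{-2})$. The multilevel method of Giles and Bernal has the bound $O(\theta^{-2}|\ln\theta|^3)$, for smoother coefficients \cite{giles}. The same samples give splitting probabilities, survival probabilities and higher moments without bias. Second, taking $\rho\equiv2$ removes the wall, and the algorithm samples $\vX_{t_{\max}}$ at mean cost $O(1+t_{\max})$ from values of the coefficients alone. This extends the fixed-time result of Ref.~\cite{bjl} from continuously differentiable coefficients to discontinuous drifts and H\"older continuous diffusion tensors. (That reference also samples bridges, which are not treated here.)

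Unbounded forces and corners can be admitted if one gives up the cost bound. Let (i) and (ii) hold on each ball, with constants that may depend on the ball. Let $\Omega$ be a fixed domain, and $\Sigma$ the closed set of its edges and corners. Suppose we are given bounded $C^2$ domains $\Omega_1\subset\Omega_2\subset\cdots\subset\Omega$ containing the starting point, such that each compact subset of $\overline\Omega\setminus\Sigma$ has a neighborhood in which $\Omega_j$ and $\Omega$ coincide for large $j$. Sample the exit from $\Omega_1$, continue in $\Omega_2$ if the exit point is not on $\partial\Omega$, and so on. If the particle almost surely reaches $\partial\Omega$ in finite time, without exploding and at a point outside $\Sigma$, then its path is such a compact set. The procedure then ends almost surely with an exact sample. This covers the harmonic, double well and square examples of Ref.~\cite{adib}.

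The main limitation lies in the constants. Admissible values of $h$ and $\varepsilon$ can be traced through the inequalities above, but they are very small and they deteriorate with $d$. The kernel (\ref{kernel}) already vanishes unless $s<M^{-1/\beta}$. It was chosen to keep the proof short, no simulations have been performed, and I do not claim that it is faster than Langevin integration at ordinary accuracies. Equation~(\ref{series}) holds for any kernel with properties (P1)--(P3), which leaves room for better choices in specific problems.

To conclude, the exactness that lattice hopping achieves for the mean passage time in a one dimensional linear potential can be had for the whole joint distribution of time and place, in any dimension, for general forces and diffusion tensors, and at curved moving walls. The mean cost is at most linear in the MFPT. Reflecting boundaries, cost bounds in the presence of corners, and constants of practical size remain open.

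\end{document}
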